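\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\Nat}{\mathbb N}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\W}{\mathcal W}
\newcommand{\below}{\sqsubseteq}
\newcommand{\apart}{\mathrel{\#}}
\newcommand{\pnb}{\mathrel{\nleq^{+}}}
\newcommand{\nn}{\lnot\lnot}
\newcommand{\up}{{\Uparrow}}
\newcommand{\dn}{{\Downarrow}}
\newcommand{\dset}{{\downarrow}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Idl}{Idl}

\title{Weak Tightness, Stable Elements and the\\ Apartness Topology of Domains}
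\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine constructively when the Scott topology of a continuous dcpo
coincides with the Bridges--V\^i\c{t}\u{a} topology of its intrinsic apartness.
This happens if and only if the apartness is \emph{weakly tight}: elements that
are not apart are way below the same elements. De Jong had proved coincidence
assuming that the order is $\nn$-stable on a basis. We show that coincidence for
all continuous dcpos is equivalent to excluded middle, and that de Jong's
hypothesis is necessary for algebraic dcpos and L-domains. Its necessity in
general is not provable. Given dependent choice, it is equivalent to a monotone
Markov principle that implies the limited principle of omniscience, and
dependent choice cannot be omitted from this equivalence. We also prove a
converse to de Jong's theorem that the apartness is tight and cotransitive at
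sharp elements. Finally, we refute his conjecture on sharp and maximal partial
Dedekind reals.
\end{abstract}

\section{Introduction}

In constructive mathematics, a topology carries positive information about when
two points differ. \citet{deJong2023} calls two elements of a directed complete
poset (dcpo) \emph{intrinsically apart}, written $x\apart y$, if some Scott open
contains one of them and omits the other. From a topology and an apartness,
\citet{BridgesVita2011} build a coarser topology, the \emph{apartness topology}.
Their theory describes a domain faithfully only if this construction returns the
Scott topology. The first main theorem of de Jong gives sufficient conditions.
Here, and below, a proposition $P$ is \emph{stable} if $\nn P$ implies $P$.

\begin{theorem}[{\citealp[Section~4]{deJong2023}; \citealp[Theorem~4.8]{deJong2021}}]\label{dJ}
Suppose that a continuous dcpo has a basis on which the order $\below$ or the
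way-below relation $\ll$ is stable (for instance, decidable). Then its Scott
topology and its apartness topology coincide.
\end{theorem}

This leaves three questions. Is any hypothesis needed? If so, what is the exact
condition? And does the exact condition cover more domains than
Theorem~\ref{dJ}?

The exact condition turns out to be a form of tightness. An apartness is
\emph{tight} if $\lnot(x\apart y)$ implies $x=y$, and de Jong showed that this
is too much to ask on a nontrivial domain. We ask only that
\[
  \lnot(x\apart y)\quad\text{implies}\quad
  \{z\mid x\ll z\}=\{z\mid y\ll z\},
\]
and call this \emph{weak tightness}. It is equivalent to the coincidence of the
two topologies (Section~\ref{sec:topology}).

The third question takes most of the work (Section~\ref{sec:stable}), because a
continuous dcpo has many bases and a separating example must defeat all of them.
We obtain such examples by attaching compact elements to the lower reals.

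The second main theorem of \citet{deJong2023} is that the intrinsic apartness is
tight and cotransitive at the so-called sharp elements. In
Section~\ref{sec:sharp} we show that, above any sharp element, these two
properties characterize sharpness. Section~\ref{sec:examples} treats powersets
and the partial Dedekind reals.

\subsection{Foundations}
Our setting is that of \citet{deJong2023}, namely the intuitionistic set theory
IZF. Dependent choice and all non-constructive principles are named where they
are used. The arguments are also valid in any topos with a natural numbers
object. When we reason about a model from the outside, we do so classically.

\subsection{Contributions}
Call a continuous dcpo \emph{stably based} if it satisfies the hypothesis of
Theorem~\ref{dJ}. Our main results are the following.
\begin{enumerate}
\item The two topologies on a continuous dcpo coincide if and only if it is
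  weakly tight (Theorem~\ref{main}). They do so for all continuous dcpos if and
  only if excluded middle holds (Corollary~\ref{em}). On the sharp elements they
  always agree (Proposition~\ref{trace}).
\item Weakly tight algebraic dcpos and L-domains are stably based
  (Theorem~\ref{converse-classes}).
\item There is a weakly tight continuous dcpo that is stably based if and only
  if the monotone Markov principle of Definition~\ref{def:mmp} holds. So
  Theorem~\ref{main} applies to domains that are out of reach of
  Theorem~\ref{dJ}. Given dependent choice, this principle is equivalent to the
  converse of Theorem~\ref{dJ} (Theorem~\ref{strength}). Without choice the
  equivalence can fail (Theorem~\ref{choice}).
\item An element above a sharp element is sharp if and only if the apartness is
  tight and cotransitive at it (Theorem~\ref{sharp}).
\item Every sharp and maximal partial Dedekind real is strongly maximal
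  (Theorem~\ref{reals}). It was conjectured in \citet[Section~7.2]{deJong2023}
  that this statement implies a constructive taboo.
\end{enumerate}

\subsection{Related work}
Coincidence of the two topologies is called \emph{topological consistency} by
\citet{BridgesVita2011}, and it is known from their work that arbitrary spaces
cannot be expected to have it. For domains we know of no result beyond
Theorem~\ref{dJ}. We take from its proof the use of the opens $(\nn U)^\circ$.
Suprema of directed sets that depend on a proposition are a standard device; see
\citet{deJongEscardo2021} and \citet{deJong2023}.

Sharpness is a form of locatedness in the sense of \citet{Spitters2010} and
\citet{Kawai2017}. More recently, \citet{Tosun2025} identified the sharp
elements of a Scott domain with the points of the patch of its Scott locale. Our
characterization is in terms of the apartness relation instead.
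\citet{PattinsonMohammadian2021} compare total elements of an interval domain
with Cauchy reals using Markov's principle; their notion of totality differs
from the hypothesis of Theorem~\ref{reals}. Our monotone Markov principle is a
special case of the schema $\nn\exists x\,P(x)\to\exists x\,\nn P(x)$, which
\citet{Melikhov2015} calls the strong Markov principle.

\section{Preliminaries}

\subsection{Continuous dcpos and bases}
We follow \citet[Section~2]{deJong2023}, where the following facts are collected
in their constructive form; see also \citet{AbramskyJung1995}.

Directed sets are inhabited. In a dcpo $D$, we write $x\ll y$ if every directed
set with supremum above $y$ has a member above $x$. We put
$\up x=\{y\mid x\ll y\}$ and $\dn x=\{y\mid y\ll x\}$. A \emph{basis} is a subset
$B$ such that each $B\cap\dn x$ is directed with supremum $x$. The dcpo is
\emph{continuous} if it has a basis, and then $D$ itself is a basis. It is
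\emph{algebraic} if its \emph{compact} elements, those with $c\ll c$, form a
basis. A \emph{Scott open} is an upper set that meets every directed set whose
supremum it contains. For any basis $B$:
\begin{itemize}
\item (interpolation) if $x\ll y$, then $x\ll b\ll y$ for some $b\in B$;
\item $x\below y$ holds as soon as $b\below y$ for all $b\in B$ with $b\ll x$;
\item each $\up x$ is Scott open, and each Scott open containing $x$ contains
  some $b\in B$ with $b\ll x$.
\end{itemize}

An \emph{abstract basis} is a set $B$ with a transitive relation $\prec$ such
that each $\dset b=\{a\mid a\prec b\}$ is directed with respect to $\prec$. Its
\emph{ideals}, the $\prec$-directed lower sets, form a continuous dcpo
$\Idl(B,\prec)$ under inclusion, with basis $\{\dset b\mid b\in B\}$. We have
$I\ll J$ if and only if $I\subseteq\dset b$ for some $b\in J$. If $\prec$ is
reflexive, then $\Idl(B,\prec)$ is algebraic with compact elements $\dset b$.

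\begin{definition}[Conditional element]
If $x,y\in D$ and the proposition $P$ implies $x\below y$, then
$\{x\}\cup\{y\mid P\}$ is directed. We denote its supremum by
$\langle x,y\rangle_P$. It lies above $x$, and it equals $y$ if $P$ holds.
\end{definition}

\subsection{Apartness and sharpness}
An \emph{apartness} is an irreflexive and symmetric relation.

\begin{definition}[Intrinsic apartness, sharpness; \citealp{deJong2023}]
In a dcpo, write $x\pnb y$ if there is a Scott open $U$ with $x\in U$ and
$y\notin U$. The \emph{intrinsic apartness} $x\apart y$ is the disjunction of
$x\pnb y$ and $y\pnb x$. An element $z$ is \emph{sharp} if, whenever $a\ll b$,
we have $a\ll z$ or $b\not\below z$.
\end{definition}

\begin{definition}[Apartness topology; \citealp{BridgesVita2011}]
For a subset $A$ of a space with an apartness $\apart$, put
\[
  \lnot A=\{x\mid x\notin A\},\qquad
  {\sim}A=\{x\mid \forall_{y\in A}\,x\apart y\},\qquad
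  -A=({\sim}A)^\circ,
\]
where $(\cdot)^\circ$ is the interior. The sets $-A$ are called \emph{nearly
open}, and their unions form the \emph{apartness topology}.
\end{definition}

Unless we say otherwise, a dcpo carries the Scott topology and the intrinsic
apartness.

\begin{warning}
Coincidence of the two topologies means that every open is a \emph{union} of
sets $-A$, and this is how we read Theorem~\ref{dJ}. Requiring every open to be
a single set $-A$ would imply excluded middle already for the one-point dcpo.
\end{warning}

\subsection{Logical principles}
We use freely that $\nn$ preserves implications and finite conjunctions, and
that excluded middle is equivalent to the stability of all propositions.
\emph{Weak excluded middle} asserts $\lnot P\lor\nn P$ for all $P$. The
\emph{limited principle of omniscience} (LPO) says that every binary sequence
either takes the value $1$ or is constantly $0$.

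\begin{definition}[Monotone Markov principle]\label{def:mmp}
MMP is the following statement: if $(P_n)_{n\in\Nat}$ are propositions with
$P_n\to P_{n+1}$ for all $n$, then $\nn\exists_n P_n$ implies
$\exists_n\nn P_n$.
\end{definition}

\begin{lemma}\label{lpo}
MMP implies LPO.
\end{lemma}
\begin{proof}
Given a binary sequence $\alpha$, let $P_n$ say that $\alpha_k=1$ for some
$k\le n$ or $\alpha$ is constantly $0$. Then $\nn\exists_nP_n$, so $\nn P_n$ for
some $n$. Either one of $\alpha_0,\dots,\alpha_n$ is $1$, or else
$\nn\forall_k\,\alpha_k=0$, in which case $\alpha$ is constantly $0$.
\end{proof}

So MMP is not provable, and it is false in the effective topos
\citep{Hyland1982}. It is strictly weaker than excluded middle, as the model of
Theorem~\ref{choice} shows.

\section{The apartness topology}\label{sec:topology}

We first describe the apartness topology of an arbitrary continuous dcpo. For an
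element $x$, put $N(x)=(\nn\up x)^\circ$, so that $\up x\subseteq N(x)$. The
first item below is an instance of
\citet[Proposition~2.2.2]{BridgesVita2011}.

\begin{lemma}\label{N}
Let $D$ be a continuous dcpo.
\begin{enumerate}
\item We have $-A=(\lnot A)^\circ$ for all $A\subseteq D$. In particular, each
  $N(x)$ is nearly open.
\item We have $z\in N(x)$ if and only if $\nn(x\ll y)$ for some $y\ll z$.
\item The sets $N(x)$ form a basis for the apartness topology.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Irreflexivity gives ${\sim}A\subseteq\lnot A$. Conversely, an open
$U\subseteq\lnot A$ witnesses that its points are apart from those of $A$, so
$U\subseteq{\sim}A$.

(2): If $z\in N(x)$, then some $y\ll z$ lies in $N(x)\subseteq\nn\up x$.
Conversely, $\nn(x\ll y)$ gives $\up y\subseteq\nn\up x$, and hence
$\up y\subseteq N(x)$.

(3): If $z\in-A$, take $x\ll z$ with $x\in -A$. Then $\up x\subseteq\lnot A$, so
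$\nn\up x\subseteq\lnot A$, and $z\in N(x)\subseteq-A$.
\end{proof}

\begin{definition}[Weak tightness]
A continuous dcpo is \emph{weakly tight} if $\lnot(x\apart y)$ implies
$\up x=\up y$ for all elements $x$ and $y$.
\end{definition}

\begin{theorem}\label{main}
For a continuous dcpo $D$ with any basis $B$, the following are equivalent.
\begin{enumerate}
\item The Scott topology and the apartness topology of $D$ coincide.
\item $D$ is weakly tight.
\item For all $x,y,z\in D$, if $\nn(x\below y)$ and $y\ll z$, then $x\below z$.
\item For all $a,b,c\in B$, if $\nn(a\ll b)$ and $b\ll c$, then $a\below c$.
\item For all $x\in D$, the set $\up x$ is nearly open.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(3)$: Let $\nn(x\below y)$ and $y\ll z$. It suffices to show that
$a\ll z$ for every $a\ll x$. By (1) and Lemma~\ref{N}(3), there is $b$ with
$x\in N(b)\subseteq\up a$. From $\nn(b\ll x)$ and $\nn(x\below y)$ we get
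$\nn(b\ll y)$. So $z\in N(b)\subseteq\up a$ by Lemma~\ref{N}(2).

$(3)\Rightarrow(4)$: This holds because $\ll$ implies $\below$.

$(4)\Rightarrow(2)$: Let $\lnot(x\apart y)$ and $y\ll z$. Interpolate to get
$b,c\in B$ with $y\ll b\ll c\ll z$. Consider $a\in B$ with $a\ll x$. If
$\lnot(a\ll y)$, then $\up a$ would witness $x\apart y$. Hence $\nn(a\ll y)$, so
$\nn(a\ll b)$, and (4) gives $a\below c$. As $a$ was arbitrary, we have
$x\below c\ll z$. Thus $\up y\subseteq\up x$, and the other inclusion follows by
symmetry.

$(2)\Rightarrow(5)$: We show that $N(x)\subseteq\up x$. Let $z\in N(x)$ and take
$y\ll z$ with $\nn(x\ll y)$. Put $x'=\langle x,y\rangle_{x\below y}$. Then
$\nn(x'=y)$, so $\lnot(x'\apart y)$. Weak tightness gives $x\below x'\ll z$.

$(5)\Rightarrow(1)$: Every Scott open is a union of sets $\up x$.
\end{proof}

Each hypothesis of Theorem~\ref{dJ} visibly implies (4). We record two other
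ways of applying the theorem.

\begin{corollary}\label{algebraic}
An algebraic dcpo is weakly tight if and only if $a\below b$ is stable for all
compact elements $a$ and $b$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main}(4) to the basis of compact elements, on which $\ll$ and
$\below$ agree. For necessity, take $c=b$.
\end{proof}

\begin{corollary}\label{abstract}
Let $(B,\prec)$ be an abstract basis in which $\nn(a\prec b)$ and $b\prec c$
imply $a\prec c$. Then $\Idl(B,\prec)$ is weakly tight.
\end{corollary}
\begin{proof}
We check Theorem~\ref{main}(3). Let $\nn(I\subseteq J)$ and $J\ll K$. Take
$b,c\in K$ with $J\subseteq\dset b$ and $b\prec c$. Every $a\in I$ satisfies
$\nn(a\prec b)$, so $a\prec c$ and $a\in K$.
\end{proof}

\begin{example}\label{DP}
For a proposition $P$, let $D_P$ be the ideal completion of $\{0,1\}$, where
$i\prec j$ means that $i\le j$ or $P$ holds. Its elements are the subsets of
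$\{0,1\}$ that contain $0$, and that contain $1$ if $P$ holds. It is an
algebraic complete lattice with compact elements $\dset0\subseteq\dset1$, and
$\dset1\subseteq\dset0$ is equivalent to $P$. So $D_P$ is weakly tight if and
only if $P$ is stable.
\end{example}

Thus some hypothesis is needed, and changing the apartness does not help.

\begin{corollary}\label{em}
The following are equivalent.
\begin{enumerate}
\item Excluded middle holds.
\item The Scott and apartness topologies coincide on every continuous dcpo.
\item Every algebraic complete lattice has \emph{some} apartness whose apartness
  topology is the Scott topology.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{main} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is
trivial. Assume (3), let $\nn P$ hold, and take such an apartness on $D_P$.
Since $P$ makes $D_P$ a singleton, any two elements are not not equal. So the
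apartness is empty. There is a subset $A$ with
$\dset1\in-A\subseteq\up(\dset1)$. As $\dset1$ is apart from all members of $A$,
the set $A$ is empty and $-A=D_P$. Hence $\dset1\ll\dset0$, and $P$ holds.
\end{proof}

\section{Stable elements}\label{sec:stable}

To compare Theorems~\ref{dJ} and~\ref{main}, we first express the hypothesis of
the former as a property of individual elements.

\begin{definition}[Stable element]
An element $s$ of a dcpo $D$ is \emph{stable} if $x\below s$ is a stable
proposition for every $x\in D$.
\end{definition}

\begin{lemma}\label{stably-based}
For a continuous dcpo $D$, the following are equivalent.
\begin{enumerate}
\item $D$ is stably based, i.e.\ $\below$ or $\ll$ is stable on some basis.
\item $D$ has a basis of stable elements.
\item Whenever $y\ll z$, there is a stable $s$ with $y\below s\below z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be a basis as in (1), and suppose that $s\in B$ and $\nn(x\below s)$. For
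$a\in B$ with $a\ll x$ we have $\nn(a\ll s)$, and either hypothesis on $B$ gives
$a\below s$. So $x\below s$, which proves (2). Clearly (2) implies (1), and it
implies (3) by interpolation. Assume (3). Given $y\ll z$, take
$y\ll z'\ll z$ and a stable $s$ with $y\below s\below z'$. This shows that the
stable elements of $\dn z$ are cofinal in $\dn z$, so they form a directed set
with supremum $z$. Hence (2) holds.
\end{proof}

On the stable elements, the two topologies agree without any hypothesis.

\begin{proposition}\label{trace}
In a continuous dcpo, every sharp element is stable. The Scott topology and the
apartness topology induce the same topology on the set of stable elements.
\end{proposition}
\begin{proof}
Let $s$ be sharp and $\nn(x\below s)$. For $a\ll x$, the alternative
$x\not\below s$ is excluded, so $a\ll s$. Hence $x\below s$. For the second
claim, let $x$ lie in a Scott open $U$ and take $a\in U$ with $a\ll x$. Then
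$x\in N(a)$. Every stable $s\in N(a)$ satisfies $a\below s$, and so lies in $U$.
\end{proof}

\subsection{Sources of stable elements}
An \emph{L-domain} is a continuous dcpo in which each set $\{w\mid w\below z\}$
is a complete lattice. Bounded complete continuous dcpos are examples.

\begin{theorem}\label{converse-classes}
If $D$ is an algebraic dcpo or an L-domain, then its Scott and apartness
topologies coincide if and only if it is stably based.
\end{theorem}
\begin{proof}
By Theorem~\ref{main} and Corollary~\ref{algebraic}, it remains to verify
Lemma~\ref{stably-based}(3) for a weakly tight L-domain. Given $y\ll z$, let $s$
be the infimum of $M=\{w\mid y\ll w\below z\}$ in the lattice of elements below
$z$. Then $y\below s\below z$. For $w\in M$, interpolation gives $w'\in M$ with
$w'\ll w$, so $s\ll w$. Now suppose that $\nn(x\below s)$. By
Theorem~\ref{main}(3), $x$ is a lower bound of $M$. As $z\in M$, the element $x$
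belongs to the lattice in question, and so $x\below s$.
\end{proof}

In the absence of infima we can use suprema of chains, at the price of MMP.

\begin{lemma}\label{chains}
Assume MMP. In a weakly tight continuous dcpo, the supremum $s$ of any sequence
$y_0\ll y_1\ll\cdots$ is stable.
\end{lemma}
\begin{proof}
Let $\nn(x\below s)$ and $a\ll x$. Then $\nn\exists_n\,a\below y_n$, so MMP gives
$n$ with $\nn(a\below y_n)$. Since $y_n\ll s$, Theorem~\ref{main}(3) yields
$a\below s$. Hence $x\below s$.
\end{proof}

\subsection{Lower reals with tokens}
We now construct weakly tight domains in which stable elements are hard to find.
We start from the lower reals and add minimal compact elements, called tokens,
each specified by the rationals above it. A stable element $s$ has to contain
every token that it does not fail to contain. It must then supply a rational
between that token and itself, and we will extract information from this
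rational. For later use, we allow the order on $\Rat$ to be weakened.

\begin{definition}[Scale and token]
A \emph{scale} is a relation $\prec$ on $\Rat$ such that, for all rationals,
\begin{enumerate}
\item[(S1)] $p\prec q$ implies $p<q$, and $p<q$ implies $\nn(p\prec q)$;
\item[(S2)] $p'\le p\prec q\le q'$ implies $p'\prec q'$;
\item[(S3)] $p\prec q$ implies $p\prec r\prec q$ for some $r$;
\item[(S4)] $q-1\prec q$.
\end{enumerate}
A \emph{token} for $\prec$ is an inhabited subset $t\subseteq\Rat$ such that
\begin{enumerate}
\item[(T1)] if $q\in t$, then $p\prec q$ for some $p\in t$;
\item[(T2)] if $\nn(p\in t)$ and $p\prec q$, then $q\in t$.
\end{enumerate}
\end{definition}

The usual order $<$ is a scale. Its tokens that are bounded below are
essentially the upper cuts of MacNeille reals.

\begin{definition}[The domain $\W(\prec,T)$]
Let $T$ be a set of tokens for a scale $\prec$. Extend $\prec$ to the disjoint
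union $\Rat+T$ as follows: $t\prec q$ means $q\in t$, and $t\prec t'$ means
$t=t'$, while $q\prec t$ never holds. We put $\W(\prec,T)=\Idl(\Rat+T,\prec)$.
\end{definition}

\begin{lemma}\label{W-tight}
The pair $(\Rat+T,\prec)$ is an abstract basis, and $\W(\prec,T)$ is weakly
tight.
\end{lemma}
\begin{proof}
Tokens are upper sets for $\le$, by (T1), (S2) and (T2). Equality of tokens is
stable. Indeed, let $\nn(t=t')$ and $q\in t$, and take $p\in t$ with $p\prec q$.
Then $\nn(p\in t')$, so $q\in t'$. The other inclusion is symmetric.

We claim that $\nn(a\prec b)$ and $b\prec c$ imply $a\prec c$. If $b$ is a token,
then so is $a$, and $\nn(a=b)$, so $a=b$. If $b$ is rational, then so is $c$. In
that case the claim is (T2) when $a$ is a token, and it follows from (S1) and
(S2) when $a$ is rational. In particular, $\prec$ is transitive.

For a token $t$, the set $\dset t=\{t\}$ is directed. For a rational $q$, the set
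$\dset q$ is inhabited by (S4). Given $a,a'\prec q$, use (S3) or (T1) to find
rationals with $a\prec r\prec q$ and $a'\prec r'\prec q$. Then
$a,a'\prec\max(r,r')\prec q$. So we have an abstract basis, and
Corollary~\ref{abstract} applies.
\end{proof}

Two sets \emph{meet} if their intersection is inhabited. A set $L\subseteq\Rat$
\emph{crosses} an interval $[l,u]$ if $l\in L$ and $u\notin L$. The \emph{dyadic
intervals of level $n$} are the intervals $[k2^{-n},(k+1)2^{-n}]$ with
$0\le k<2^n$.

\begin{lemma}\label{cut}
If $\W(\prec,T)$ is stably based, then there is $L\subseteq\Rat$ such that
\begin{enumerate}
\item $L$ is a lower set for $\le$, with $0\in L$ and $1\notin L$;
\item for every $p\in L$ there is $q\in L$ with $p\prec q$;
\item for every $t\in T$, the proposition that $t$ meets $L$ is stable;
\item for every $n$, it is not not the case that $L$ crosses some dyadic
  interval of level $n$.
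\end{enumerate}
\end{lemma}
\begin{proof}
Take a rational $r$ with $0\prec r\prec1$. Then $\dset r\ll\dset1$, so there is a
stable ideal $s$ with $\dset r\subseteq s\subseteq\dset1$. Let $L$ be the set of
rationals in $s$. Then $0\in L$ and $1\notin L$. As $s$ is directed and only
rationals lie above rationals, (2) holds. Together with (S2), this gives (1).

If a token $t\in T$ meets $L$, then $t\in s$ because $s$ is a lower set. If
$t\in s$, then a common upper bound of $t$ and $0$ in $s$ belongs to $t\cap L$.
So $t$ meets $L$ exactly when $\dset t\subseteq s$, which proves (3).

If $L$ crossed no dyadic interval of level $n$, then induction would give
$\nn(k2^{-n}\in L)$ for all $0\le k\le2^n$. This contradicts $1\notin L$, so (4)
holds.
\end{proof}

\subsection{The strength of the converse}
Write $\W$ for $\W(<,T)$, where $T$ is the set of all tokens for the usual order.

\begin{theorem}\label{strength}
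The Scott and apartness topologies of $\W$ coincide, but $\W$ is stably based if
and only if MMP holds. Assuming dependent choice, MMP is equivalent to the
statement that every continuous dcpo on which the two topologies coincide is
stably based.
\end{theorem}
\begin{proof}
The topologies of $\W$ coincide by Lemma~\ref{W-tight} and Theorem~\ref{main}.

Suppose that $\W$ is stably based, and take $L$ as in Lemma~\ref{cut}. Let
$(P_n)$ be an increasing sequence of propositions with $\nn\exists_nP_n$. Define
\[
  A(q)\iff\nn\exists_n\,(P_n\land q+2^{-n}\notin L),
  \qquad
  t=\{r\in\Rat\mid\exists_{q<r}\,A(q)\}.
\]
Informally, $t$ lies at distance $2^{-n}$ below $L$, for the least $n$ such that
$P_n$ holds. The predicate $A$ is stable and upward closed, and $A(1)$ holds. So
$t$ is inhabited, and (T1) follows from the density of $\Rat$. Moreover,
$\nn(p\in t)$ implies $A(p)$, which gives (T2). Thus $t$ is a token.

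We claim that $t$ meets $L$. By Lemma~\ref{cut}(3) this goal is stable. We may
therefore assume that $P_n$ holds for some $n$ and, by Lemma~\ref{cut}(4), that
$L$ crosses an interval $[l,l+2^{-n-1}]$. Then $A(l-2^{-n-1})$ holds, so
$l\in t\cap L$. This proves the claim.

Hence there are rationals $q<r$ with $A(q)$ and $r\in L$. Choose $m$ with
$q+2^{-m}\le r$. Then $q+2^{-n}\in L$ for all $n\ge m$. So $A(q)$ yields
$\nn\exists_{n<m}P_n$, and thus $\nn P_m$. This establishes MMP.

Conversely, assume MMP. A basis element $\dset t$ of $\W$ is compact, and a basis
element $\dset q$ is the union of the ideals $\dset(q-2^{-n})$. Both are
suprema of $\ll$-increasing sequences, so both are stable by
Lemma~\ref{chains}.

Finally, assume MMP and dependent choice, and let $y\ll z$ in any weakly tight
continuous dcpo. Repeated interpolation gives a sequence
$y=y_0\ll y_1\ll\cdots$ with $y_n\ll z$ for all $n$. Its supremum lies between
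$y$ and $z$ and is stable by Lemma~\ref{chains}. So the dcpo is stably based by
Lemma~\ref{stably-based}. The reverse implication follows by considering $\W$.
\end{proof}

By Lemma~\ref{lpo}, the mere existence of a basis of $\W$ to which
Theorem~\ref{dJ} applies would give LPO.

\subsection{Choice and countable bases}
We show next that dependent choice cannot be dropped from
Theorem~\ref{strength}. Here a basis is \emph{countable} if it is the image of a
function on $\Nat$.

\begin{theorem}\label{choice}
There is a Heyting-valued model of IZF in which MMP holds and some weakly tight
continuous dcpo with a countable basis is not stably based.
\end{theorem}

Let $X$ be the set of dyadic intervals of level at least $1$, coded by their
endpoints. The part of the argument that takes place within IZF is the following.

\begin{lemma}\label{gaps}
Let $(G_J)_{J\in X}$ be propositions such that $\nn G_J$ holds for all $J$, and
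$G_J\lor G_K$ holds for all $J\ne K$. Then there are a scale $\prec$ and a
countable set $T$ of tokens with the following property: for every $L$ as in
Lemma~\ref{cut} and every $J\in X$,
\[
  \nn(L\text{ crosses }J)\quad\text{implies}\quad G_J.
\]
\end{lemma}
\begin{proof}
For $p<q$, the set $X(p,q)=\{J\in X\mid[p,q]\subseteq J\}$ is finite. Let
$p\prec q$ mean that $p<q$ and $G_J$ holds for all $J\in X(p,q)$. Finiteness
gives (S1). Enlarging $[p,q]$ shrinks $X(p,q)$, which gives (S2). The set
$X(q-1,q)$ is empty, which gives (S4).

For (S3), let $p\prec q$, let $m$ be their midpoint, and put
$F=X(p,m)\cup X(m,q)$. Using the disjunctions $G_J\lor G_K$ and induction on the
size of a finite set, we find that either $G_J$ holds for all $J\in F$, or there
is $K\in F$ such that $G_J$ holds for all $J\in F\setminus\{K\}$. In the first
case $p\prec m\prec q$. In the second case we have $p\prec m\prec q$ provided
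that $G_K$ holds, which it does if $[p,q]\subseteq K$. If
$[p,q]\not\subseteq K$, then, as $K$ is closed, there is a rational $r\notin K$
with $p<r<q$. The finite set $F'=X(p,r)\cup X(r,q)$ does not contain $K$. Hence
either $G_K$ holds, so that $p\prec m\prec q$, or $G_J$ holds for all $J\in F'$,
so that $p\prec r\prec q$.

For $r\in\Rat$, put $t_r=\{q\mid r\prec q\}$. This set is inhabited by (S4),
satisfies (T1) by (S3), and satisfies (T2) by (S1) and (S2). Let
$T=\{t_r\mid r\in\Rat\}$.

Now suppose that $L$ not not crosses $J=[l,u]$. Then $u\notin L$ and
$\nn(l\in L)$. By items (2) and (3) of Lemma~\ref{cut}, the token $t_l$ meets
$L$. So $l\prec q$ for some $q\in L$, and $q<u$ because $u\notin L$. Thus
$J\in X(l,q)$, and $G_J$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{choice}]
Give $X$ the cofinite topology. The Heyting-valued universe over the opens of $X$
is a model of IZF, in which the natural numbers and rationals are given by their
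standard names \citep{Grayson1979}. Write $\val\varphi$ for the truth value of
$\varphi$. Any two nonempty opens intersect, so $\val{\nn\varphi}$ is $X$ if
$\val\varphi$ is nonempty, and is empty otherwise. Consequently
\[
  \val{\nn\exists_nP_n}=\bigcup_n\val{\nn P_n}=\val{\exists_n\nn P_n},
\]
and MMP holds.

Define $(G_J)$ by $\val{G_J}=X\setminus\{J\}$. The hypotheses of
Lemma~\ref{gaps} hold in the model. The resulting dcpo $\W(\prec,T)$ has a
countable basis and is weakly tight by Lemma~\ref{W-tight}. Suppose that its
being stably based has a nonempty truth value. Then there are a name $L$ and a
nonempty open $U$ on which $L$ satisfies the conclusions of Lemma~\ref{cut}. By
item (4), for each $n\ge1$ there is an interval $J_n$ of level $n$ such that
$\val{L\text{ crosses }J_n}$ is nonempty. So
$\val{\nn(L\text{ crosses }J_n)}=X$, and Lemma~\ref{gaps} gives
$U\subseteq\val{G_{J_n}}$. Hence $U$ omits the infinitely many points $J_n$,
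which is impossible for a nonempty open.
\end{proof}

Dependent choice and a countable basis, without MMP, do not suffice either.

\begin{proposition}\label{effective}
In the effective topos, which validates dependent choice, some weakly tight
continuous dcpo with a countable basis is not stably based.
\end{proposition}
\begin{proof}
Let $(\varphi_e)$ enumerate the partial computable functions from $\Nat$ to
$\Rat$. The effective topos validates the following form of Church's thesis: if
$\forall_k\,(\nn A(k)\to\exists_q\,R(k,q))$, then there is $e$ such that,
whenever $A(k)$ holds, $\varphi_e(k)$ is defined and $R(k,\varphi_e(k))$. Indeed,
$0$ realizes every realizable negation, so one computes $q$ by applying a
realizer of the hypothesis to $k$ and $0$. We now argue internally.

For $k\in\{2e,2e+1\}$, let $C(k,r)$ say that $\varphi_e(2e)$ and
$\varphi_e(2e+1)$ are defined, that $k$ is the first of these two arguments at
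which the smaller value is taken, and that $r=\varphi_e(k)\le1$. Put
\[
  t_k=\{q\mid\exists_{p<q}\,(0\le p\land\forall_r\,(C(k,r)\to r\le p))\}.
\]
The condition on $p$ in parentheses is stable, upward closed and true of $1$. So
$t_k$ is a token for $<$, as in the proof of Theorem~\ref{strength}. Suppose that
$\W(<,\{t_k\mid k\in\Nat\})$ is stably based and take $L$ as in Lemma~\ref{cut}.
By item (3) and Church's thesis, there is $e$ such that $\varphi_e(k)$ is defined
and lies in $t_k\cap L$ whenever $t_k$ meets $L$.

If no $r$ satisfies $C(k,r)$, then $t_k$ is the set of positive rationals and
meets $L$. It follows that $\varphi_e(2e)$ and $\varphi_e(2e+1)$ are not not both
defined. As we seek a contradiction, we may assume that they are. Let $k$ be the
first argument with the smaller value $r$, and let $k'$ be the other argument.
Then $t_{k'}$ meets $L$, so $r\le\varphi_e(k')\in L$. Hence $r\in L$ and $C(k,r)$
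holds. Thus $t_k=\{q\mid q>\max(0,r)\}$, which meets $L$ by
Lemma~\ref{cut}(2). This gives $r=\varphi_e(k)\in t_k$, a contradiction.
\end{proof}

\section{Sharpness from tightness and cotransitivity}\label{sec:sharp}

\begin{definition}[Tightness and cotransitivity at an element]
The intrinsic apartness is \emph{tight at $z$} if $\lnot(x\pnb z)$ implies
$x\below z$ for all $x$. It is \emph{cotransitive at $z$} if $x\apart y$ implies
$x\apart z$ or $y\apart z$, for all $x$ and $y$.
\end{definition}

\citet[Section~5]{deJong2023} proves that both properties hold at every sharp
element of a continuous dcpo. We have met the first property already.

\begin{lemma}\label{tight-stable}
In a continuous dcpo, the intrinsic apartness is tight at $z$ if and only if $z$
is stable.
\end{lemma}
\begin{proof}
Since $\nn(x\below z)$ implies $\lnot(x\pnb z)$, tightness gives stability.
Conversely, let $z$ be stable and $\lnot(x\pnb z)$. For $a\ll x$, the open
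$\up a$ shows that $\nn(a\ll z)$, so $a\below z$. Hence $x\below z$.
\end{proof}

\begin{theorem}\label{sharp}
An element $z$ of a continuous dcpo is sharp if and only if
\begin{enumerate}
\item the intrinsic apartness is tight at $z$,
\item the intrinsic apartness is cotransitive at $z$, and
\item there is a sharp element $c\below z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity is de Jong's theorem, with $c=z$. For sufficiency, let $a\ll b$ and
take $a\ll u\ll b$. As $c$ is sharp, we have $a\ll c$ or $u\not\below c$. In the
first case $a\ll z$, as required. In the second case, put
\[
  x=\langle b,z\rangle_{b\below z},\qquad
  y=\langle c,z\rangle_{u\not\below z}.
\]
We have $u\ll x$. If $u\ll y$, then $u$ would be below a member of
$\{c\}\cup\{z\mid u\not\below z\}$, which is impossible. So $\up u$ witnesses
$x\apart y$, and (2) gives $x\apart z$ or $y\apart z$.

If $x\apart z$, then $b\not\below z$, because $b\below z$ implies $x=z$. If
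$y\apart z$, then $\nn(u\below z)$, because $u\not\below z$ implies $y=z$. In
that case (1) and Lemma~\ref{tight-stable} give $u\below z$, so $a\ll z$.
\end{proof}

Condition (3) is automatic under each of de Jong's decidability conditions. He
shows that a least element $\bot$ is sharp if $b=\bot$ is decidable for all $b$
in a basis, and that all members of a basis are sharp if $\below$ or $\ll$ is
decidable on it \citep[Section~5]{deJong2023}. In all these domains, therefore,
the sharp elements are \emph{exactly} those at which the apartness is tight and
cotransitive. In general, (3) is needed.

\begin{proposition}
Conditions (1) and (2) of Theorem~\ref{sharp} imply sharpness in all continuous
dcpos if and only if weak excluded middle holds.
\end{proposition}
\begin{proof}
Given weak excluded middle, $b\below z$ is decidable for stable $z$, and so
stable elements are sharp. Conversely, consider the least element $z=\dset0$ of
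the lattice $D_{\lnot P}$ from Example~\ref{DP}. It is stable, since
$x\subseteq z$ says that $1\in x$ implies $\lnot P$. The apartness is
cotransitive at $z$, since $x\pnb y$ implies $x\pnb z$. If $z$ is sharp, then
$\dset1\subseteq z$ is decidable, so $\lnot P\lor\nn P$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Powersets}
Coincidence of the two topologies can be non-constructive for familiar domains.
The \emph{lesser limited principle of omniscience} (LLPO) says that if two binary
sequences do not both take the value $1$, then one of them is constantly $0$.

\begin{proposition}
The Scott and apartness topologies on the powerset of a set $S$ coincide if and
only if $x=y_1\lor\dots\lor x=y_n$ is stable for all $n$ and all
$x,y_1,\dots,y_n\in S$. For $S=\{0,1\}^\Nat$, this is equivalent to LLPO.
\end{proposition}
\begin{proof}
The powerset is algebraic, with the finitely enumerable subsets as its compact
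elements. So the first claim follows from Corollary~\ref{algebraic}.

If $\alpha$ and $\beta$ do not both take the value $1$, then
$\nn(0=\alpha\lor0=\beta)$, so stability gives LLPO. Conversely, LLPO makes
$\alpha=0\lor\beta=0$ equivalent to $\forall_{i,j}\,\alpha_i\beta_j=0$, which
again says that a binary sequence vanishes. An equation between binary sequences
also says that a binary sequence vanishes. By induction, so does any finite
disjunction of such equations, and statements of this form are stable.
\end{proof}

\subsection{Partial Dedekind reals}
Let $\mathcal R$ be the ideal completion of the set of pairs of rationals $p<q$,
where $(p,q)\prec(r,s)$ means $p<r<s<q$. A \emph{Dedekind real} is a pair $(L,U)$
of inhabited, rounded, lower and upper sets of rationals, with each member of $L$
less than each member of $U$, that is \emph{located}: $p<q$ implies $p\in L$ or
$q\in U$. An element $x$ of a continuous dcpo is \emph{strongly maximal} if
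$a\ll b$ implies that $a\ll x$ or that $b$ and $x$ have disjoint Scott
neighbourhoods.

We use three facts from \citet[Sections~6 and~7.2]{deJong2023}. Strongly maximal
elements are sharp and maximal. In $\mathcal R$, we have $\dset(p,q)\ll I$ if and
only if $(p,q)\in I$. The strongly maximal elements of $\mathcal R$ are the
ideals $L\times U$ given by Dedekind reals $(L,U)$.

For the Baire domain, de Jong shows that the converse of the first fact is
equivalent to Markov's principle. He conjectures that it implies a taboo for
$\mathcal R$ too. In fact it is provable.

\begin{theorem}\label{reals}
An element of $\mathcal R$ is strongly maximal if and only if it is sharp and
maximal.
\end{theorem}
\begin{proof}
Let $I$ be sharp and maximal, and let $L$ and $U$ be the sets of first and second
components of its members. Since $I$ is an ideal, these are inhabited, rounded,
lower and upper sets. If $(p,q')$ and $(p',q)$ are in $I$, then a common upper
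bound $(r,s)\in I$ satisfies $p<r<s<q$. Hence $p<q$ and $(p,q)\in I$. So
$I=L\times U$, and it remains to show that $(L,U)$ is located.

We first show that $p<m$ implies $p\in L$ or $m\notin L$. Choose $v\in U$ with
$v>m$. Then $\dset(p,v+1)\ll\dset(m,v)$, so sharpness gives $(p,v+1)\in I$ or
$\dset(m,v)\not\subseteq I$. The former implies $p\in L$. The latter implies
$(m,v)\notin I$, and so $m\notin L$. Symmetrically, $m<q$ implies $q\in U$ or
$m\notin U$.

Now let $p<q$, with midpoint $m$. We are done unless $m\notin L$ and
$m\notin U$. In that case $I$ is contained in the ideal $\{(a,b)\mid a<m<b\}$. By
maximality the two ideals are equal, and so $p\in L$.
\end{proof}

\section{Conclusion}
The apartness topology of a continuous dcpo is its Scott topology precisely when
the intrinsic apartness is weakly tight. By Lemmas~\ref{stably-based}
and~\ref{tight-stable}, de Jong's hypothesis asks for more: that the apartness be
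tight at every element of a basis. The two conditions agree for algebraic dcpos
and L-domains. Given dependent choice, they agree in general exactly when MMP
holds.

We leave two questions open. By Theorem~\ref{choice}, the converse of
Theorem~\ref{dJ} is strictly stronger than MMP over IZF, and we do not know
whether it is equivalent to MMP together with a recognizable choice principle. We
also do not know whether cotransitivity alone implies sharpness when the dcpo has
a basis with decidable order.

\end{document}
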